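\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\Alg}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[The sharp range of Bergman kernel asymptotics]{The sharp range of Bergman kernel asymptotics for Gevrey and smooth potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

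\begin{abstract}
We determine how far from the diagonal the Bergman kernel of the $k$th power of a positive line bundle keeps its asymptotic expansion, for an arbitrary smooth metric that is not real analytic. The answer is an explicit radius $\rho_k$, computed from the FBI transform of the K\"ahler potential. Up to distance $(1-\eps)\rho_k$ the expansion holds with relative error $e^{-ck\rho_k^2}$, while for infinitely many $k$ the kernel has a zero within distance $(1+\eps)\rho_k$ of the diagonal. For Gevrey potentials this gives the optimal neighborhood, including its constant, and a characterization of Gevrey regularity by the zeros of the Bergman kernel. For general Denjoy--Carleman classes it proves a conjecture of Hezari and Xu, up to a necessary constant factor in the radius.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact complex manifold of dimension $n$, and let $L\to M$ be a holomorphic line bundle with a smooth metric $h$ of positive curvature. In a local frame we write $h=e^{-\phi}$. The K\"ahler form is $\omega=\frac{\sqrt{-1}}2\partial\bar\partial\phi$, the length of a vector is given by $|v|_p^2=\sum\phi_{i\bar j}(p)v_i\bar v_j$, and $d$ denotes the distance. We study the kernel $K_k(x,y)$ of the orthogonal projection $\Pi_k$ of $L^2(M,L^k)$ onto $H^0(M,L^k)$, the volume form being $\omega^n/n!$.

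The expansion of $K_k(x,x)$ in powers of $k$ is due to Catlin \cite{Ca} and Zelditch \cite{Ze}. Near the diagonal it takes the form
\begin{equation}\label{smooth}
K_k(x,y)=\frac{k^n}{\pi^n}e^{k\psi(x,\bar y)}\sum_{j<N}\frac{b_j[\psi](x,\bar y)}{k^j}+O(k^{n-N})e^{\frac k2(\phi(x)+\phi(y))};
\end{equation}
see \cite{ShZe,Cha03,BBS}. Here $\psi$ is an almost holomorphic extension of $\phi$, $b_0=1$, and $b_j[\psi]$ is a universal polynomial in the mixed derivatives of $\psi$ and in $1/\det\psi_{x\bar y}$. The main term decays like $e^{-kd(x,y)^2/2}$, so \eqref{smooth} gives asymptotics only for $d(x,y)=O(\sqrt{\log k/k})$.

More regularity enlarges this range. For analytic metrics it was extended to $k^{-1/4}$ in \cite{HLX} and to a fixed neighborhood in \cite{RSV,De}; see also \cite{Cha21,HX2,DHS}. For potentials in the Gevrey class $G^a$, $a>1$, Xu \cite{Xu} obtained a remainder $\exp(-\delta k^{1/(2a+2\eps)})$ and conjectured coefficient bounds that would give the exponent $1/(2a-1)$. Xiong and Xu \cite{XX} reached that exponent, and showed that their growth rate for the coefficients is optimal. Their theorem, the best earlier result we know of, gives asymptotics for
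\[
d(x,y)\le\delta k^{-\beta},\qquad \beta=\frac{a-1}{2a-1},
\]
with a small unspecified $\delta$. Hezari and Xu \cite[Conjecture 1.6]{HX1} conjectured a corresponding range for general Denjoy--Carleman classes, including quasi-analytic ones.

In this article we find the exact range for every smooth non-analytic metric. No expansion with a small relative error can hold at a zero of $K_k$, so the range is limited by
\[
Z_k=\inf\{d(x,y):K_k(x,y)=0\}.
\]
We prove an expansion up to an explicit radius, and then show that zeros do appear at that radius.

To define it, fix finitely many coordinate balls $V_i$ with frames of $L$, open sets $U_i\Subset V_i$, and real cut-off functions $\chi_i\in C_0^\infty(V_i)$ equal to $1$ near $\overline{U_i}$. The $U_i$ need not cover $M$. Identify $\CC^n$ with $\mathbb R^{2n}$, with Euclidean product $\langle\cdot,\cdot\rangle$. In each chart, the FBI transform of the potential is
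\begin{equation}\label{FBI}
\FF\phi(p,\xi)=\frac1{(2\pi)^{2n}}\int e^{i\langle p-t,\xi\rangle-|\xi|\langle p-t,p-t\rangle}\Big(1+i\frac{\langle p-t,\xi\rangle}{|\xi|}\Big)(\chi_i\phi)(t)\,dt .
\end{equation}
It is entire in $p$, and $\phi=\int\FF\phi(\cdot,\xi)\,d\xi$ on $U_i$. With $|\xi|_p$ the norm dual to $|v|_p$, put
\begin{equation}\label{rho}
w(\La)=\max\Big\{1,\ -\log\sup_{i,\ p\in U_i,\ |\xi|_p\ge\La}|\FF\phi(p,\xi)|\Big\},\qquad
\rho_k=\inf_{\La>0}\Big(\frac{2w(\La)}{\La}+\frac{\La}{2k}\Big).
\end{equation}
We call a sequence $\rho=\rho(k)$ \emph{admissible} if $\rho\le\rho_k$ for large $k$, $\rho\to0$, and $k\rho^2/\log k\to\infty$. Unless $h$ is real analytic on $\bigcup U_i$, the sequence $\rho_k$ itself is admissible (Lemma \ref{lemFBI}). Our main results are the following.

\begin{thm}\label{Main}
Let $\rho$ be admissible, $U'\Subset U_i$ and $0<\eps<1$. Let $\theta>0$ be sufficiently small, and let $\psi_k(x,\bar y)$ be the polarization of $\int_{|\xi|\le\theta k\rho}\FF\phi(\cdot,\xi)\,d\xi$. There are $\delta,c>0$ such that, with $N_0=[\delta k\rho^2]$,
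\[
K_k(x,y)=\frac{k^n}{\pi^n}e^{k\psi_k(x,\bar y)}\Big(1+\sum_{j=1}^{N_0-1}\frac{b_j[\psi_k](x,\bar y)}{k^j}+O(e^{-ck\rho^2})\Big)
\]
as $k\to\infty$, uniformly for $y\in U'$ and $d(x,y)\le(1-\eps)\rho$. The sum over $j$ is $O(1/(k\rho^2))$.
\end{thm}

\begin{thm}\label{Optimal}
Suppose that the $U_i$ cover $M$ and that $\rho_k\to0$, as is the case whenever $h$ is not real analytic. Then
\[
\inf_{j\ge k}\sqrt j\,Z_j=(1+o(1))\sqrt k\,\rho_k .
\]
In particular $\liminf_{k\to\infty}Z_k/\rho_k=1$.
\end{thm}

For Gevrey potentials the radius can be read off from derivatives. Given $a>1$, set
\[
A=\limsup_{N\to\infty}\ \sup_{i,\ p\in U_i,\ |v|_p=1}\Big(\frac{|\partial_v^N\phi(p)|}{N!^a}\Big)^{1/N}\in[0,\infty],\qquad
\gamma_a=\frac{2(2a-1)}{(4a-4)^{\beta}},
\]
where $\partial_v$ is the real directional derivative. Thus $A<\infty$ exactly when $\phi\in G^a(U_i)$ for each $i$.

\begin{cor}\label{Gevrey}
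{\rm(i)} Let $A<\infty$, $U'\Subset U_i$ and $0<\gamma<\gamma_aA^{-1/(2a-1)}$. Let $\psi$ and $b_j$ be almost holomorphic extensions of $\phi$ and of the diagonal coefficients which, as in \cite{XX}, satisfy $|\partial^\alpha\psi|\le C^{1+|\alpha|}\alpha!^a$ and $|\partial^\alpha b_j|\le C^{1+j+|\alpha|}j!^{2a-1}\alpha!^a$. There are $\delta,c>0$ such that, with $N_0=[\delta k^{1/(2a-1)}]$,
\[
K_k(x,y)=\frac{k^n}{\pi^n}e^{k\psi(x,\bar y)}\Big(1+\sum_{j=1}^{N_0-1}\frac{b_j(x,\bar y)}{k^j}+O\big(e^{-ck^{1/(2a-1)}}\big)\Big)
\]
uniformly for $y\in U'$ and $d(x,y)\le\gamma k^{-\beta}$.

{\rm(ii)} If the $U_i$ cover $M$, then for every smooth metric
\[
\liminf_{k\to\infty}k^\beta Z_k=\gamma_aA^{-\frac1{2a-1}}\quad\text{in }[0,\infty].
\]
In particular, $h$ is of class $G^a$ if and only if $Z_k\ge ck^{-\beta}$ for some $c>0$ and all large $k$.
\end{cor}

If one only asks for an expansion to every finite order, the phase can always be chosen independent of $k$.

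\begin{cor}\label{Complete}
Let $\rho,U',\eps$ be as in Theorem \ref{Main}. There is an almost holomorphic extension $\psi$ of $\phi$, with $\overline{\psi(x,\bar y)}=\psi(y,\bar x)$, such that for every $N$
\[
K_k(x,y)=\frac{k^n}{\pi^n}e^{k\psi(x,\bar y)}\Big(\sum_{j<N}\frac{b_j[\psi](x,\bar y)}{k^j}+O(k^{-N})\Big)
\]
uniformly for $y\in U'$ and $d(x,y)\le(1-\eps)\rho$.
\end{cor}

Let $D(x,y)=\phi(x)+\phi(y)-2\Real\psi(x,\bar y)$ be the corresponding diastasis.

\begin{cor}\label{DC}
Let $\mathsf M$ be a positive function on $(0,\infty)$ such that $\log\mathsf M$ is convex and $\mathsf M(N)^{1/N}\to\infty$. Suppose that $|\partial^\alpha\partial^2\phi|\le C^{|\alpha|}\alpha!\,\mathsf M(|\alpha|)$ on $U_i$ for all $\alpha\ne0$ and all second derivatives $\partial^2\phi$. Define $r_k$ by $e^{-kr_k^2}=\inf_{N\ge1}\mathsf M(N)r_k^N$. For $U'\Subset U_i$ there are $\delta>0$ and an almost holomorphic extension $\psi$ such that
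\[
|K_k(x,y)|_{h^k}=\frac{k^n}{\pi^n}e^{-kD(x,y)/2}\big(1+O(k^{-1})\big),\qquad y\in U',\quad d(x,y)\le\delta r_k .
\]
\end{cor}

The number $r_k$ is the radius $f(k)\sqrt{\log k/k}$ of \cite{HX1}, so this is their conjecture up to the factor $\delta$. That factor cannot be removed. Indeed, a Gevrey metric with $0<A<\infty$ satisfies the hypothesis with $\mathsf M(N)=c^NN^{(a-1)N}$ for every $c>0$. For small $c$, Corollary \ref{Gevrey}(ii) gives $Z_k<r_k$ infinitely often.

The main ingredient of Theorem \ref{Main} is a Gaussian upper bound with the exact constant in the exponent.

\begin{thm}\label{Upper}
If $\rho$ is admissible and $U'\Subset U_i$, then uniformly for $y\in U'$ and $d(x,y)\le\rho$,
\[
|K_k(x,y)|_{h^k}\le\exp\big(-\tfrac k2d(x,y)^2+o(k\rho^2)\big).
\]
\end{thm}

\begin{rmk}
The formula for $\rho_k$ has a simple heuristic explanation. To first order, a component of $\phi$ with frequency $\La$ and amplitude $e^{-w}$ enters $K_k$ damped by the heat factor $e^{-\La^2/4k}$, and its polarization grows like $e^{\La d/2}$. The product reaches $1$ at $d=2w/\La+\La/2k$. We do not claim that $Z_k\sim\rho_k$ along all $k$, we do not optimize the constant $c$ in the remainder, and we do not determine $Z_k$ for analytic metrics.
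\end{rmk}

Several of our tools come from earlier work. Rescaling and approximation by analytic metrics were used for upper bounds by Christ \cite{Ch1} and in \cite{HX1}. Proposition \ref{Local} is a uniform version of the analytic theorem of \cite{RSV,De}; as in \cite{HX2}, we prove it from the recursion of Charles \cite{Cha03}. The algebras in Section \ref{SecUpper} are weighted Wiener algebras in the spirit of Sj\"ostrand \cite{Sj94}, and the formulas for Weyl operators are classical \cite{BC}. Engli\v s \cite{En1,En2} observed that non-analytic weights force zeros of Bergman kernels. Christ \cite{Ch2} used a related normal families argument for translation invariant weights. Lemma \ref{lemLog} is an argument of this type.

\subsection*{Organization of the paper}
Section \ref{SecLocal} sets up the rescaling and constructs local Bergman kernels. Theorem \ref{Upper} is proved in Section \ref{SecUpper}, and the expansions are deduced from it in Section \ref{SecMain}. Section \ref{SecOptimal} proves Theorem \ref{Optimal} and Corollary \ref{Gevrey}(ii). The lemmas on the FBI transform are proved in Section \ref{SecFBI}.

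\section{Local Bergman kernels}\label{SecLocal}

\subsection{Rescaling}
Fix an admissible $\rho$ and put
\[
\la=k\rho^2,\qquad R=\rho^{-1/4}.
\]
We write $X\preceq Y$ if $|X|\le e^{o(\la)}Y$, and call $X$ \emph{negligible} if $X\preceq e^{-C\la}$ for every $C$. Since $\la/\log k\to\infty$, all powers of $k,\rho,\la,R$ are $\preceq1$. Throughout, $k$ is large and may be restricted to a subsequence. All estimates are uniform in the base point $q$, which ranges over a compact subset of $V_i\cap\bigcup_{i'}U_{i'}$.

Choose complex affine coordinates $z$ centered at $q$ in which $|t-q|_q=\rho|z|$. After multiplying the frame by the exponential of a quadratic polynomial, the potential is $\rho^2(|z|^2+f(z))$, where $f$ vanishes to third order at $0$. On the ball $B_{5R}$, the function $f$ and each of its derivatives are $O(\rho^{1/4})$, and $d(x,y)=(1+o(1))\rho|x-y|$. Set
\[
d\gamma=(\la/\pi)^ne^{-\la|z|^2}dz,\qquad g=e^{-\la f}\det(I+f_{z\bar z}),\qquad \KK=(\pi/k)^nK_k .
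\]
We multiply the inner product of sections by $(k/\pi)^n$. It is then given locally by $\int u_1\bar u_2\,g\,d\gamma$, and $\KK$ is its reproducing kernel. Note that $g^{\pm1}\preceq1$. For a kernel $X$ we write
\[
[X](x,y)=|X(x,y)|e^{-\la(|x|^2+|y|^2)/2}.
\]
We use two standard facts: H\"ormander's estimate \cite{Ho} for smooth sections, and the mean value inequality for sections holomorphic on the geodesic ball $B_d(x,1/k)$. They give
\begin{equation}\label{HM}
\|u-\Pi_ku\|\preceq\|\bar\partial u\|,\qquad |u(x)|_{h^k}\preceq\|u\|_{L^2(B_d(x,1/k))}.
\end{equation}
In particular $[\KK]\preceq1$ on $B_{4R}\times B_{4R}$.

\subsection{Holomorphic approximation of the potential}
The four lemmas of this subsection are proved in Section \ref{SecFBI}. Under polarization, a pair $(x,\bar y)$ is the point of $\mathbb R^{2n}\otimes\CC$ with real part $(x+y)/2$ and imaginary part $-\sqrt{-1}(x-y)/2$. We write $\FF\phi(x,\bar y;\xi)$ for the value of \eqref{FBI} at that point. Put $d_*(\La)=\inf_{\La'\le\La}2w(\La')/\La'$. By \eqref{rho},
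\begin{equation}\label{dstar}
d_*(\La)\ge\max\{2/\La,\ \rho_k-\La/2k\}.
\end{equation}

\begin{lemma}\label{lemFBI}
{\rm(a)} We have $\phi=\int\FF\phi(\cdot,\xi)d\xi$ on $U_i$, and $w(\La)/\log\La\to\infty$. The sequence $k\rho_k^2$ is nondecreasing, and $k\rho_k^2/\log k\to\infty$. If $\rho_k\not\to0$, then $\phi$ is analytic on each $U_i$.

{\rm(b)} For $U'\Subset U_i$ and $0<\eps<1$ there is $t_0>0$ such that, for $q\in U'$, $x,y\in B(q,t_0)$ and $\La=|\xi|_q$,
\[
|\partial^\alpha_{x,\bar y}\FF\phi(x,\bar y;\xi)|\le C_\alpha(1+\La)^{|\alpha|}\exp\Big(\tfrac{1+\eps}2\La\,d(x,y)-(1-\eps)w((1-\eps)\La)\Big).
\]

{\rm(c)} If $t_0$ is small enough and also $d(x,y)\le(1-\eps)d_*(\La)$, the left side is $O((1+\La)^{-m})$ for every $m$.
\end{lemma}

For a ball $\mathcal B\subset B_{4R}$ let $\TT_r(\mathcal B)=\{(x,\bar y):x,y\in\mathcal B,\ |x-y|\le r\}$. This set is convex. We abbreviate $\TT_r=\TT_r(B_{3R})$.

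\begin{defn}
A \emph{model} on $\mathcal B$ of \emph{width} $r$ and \emph{accuracy} $\ell>0$ is a sequence of functions $F$, holomorphic near $\TT_r(\mathcal B)$ and real on the diagonal, such that $F$ and each of its derivatives tend to $0$ uniformly on $\TT_r(\mathcal B)$, and $\|f(z)-F(z,\bar z)\|_{C^2(\mathcal B)}\preceq e^{-\ell\la}$.
\end{defn}

Let $\sigma(s)=s(1-s)$ for $0\le s\le\frac12$, and $\sigma(s)=\frac14$ for $s\ge\frac12$.

\begin{lemma}\label{lemModel}
Let $0<s'\le s\le\frac12$ and $q\in U'\Subset U_i$. Let $\Sigma=-\Sigma$ satisfy
\[
\{|\xi|_q\le2s'k\rho\}\subset\Sigma\subset\{|\xi|_q\le2sk\rho\}.
\]
In the rescaled coordinates and frame, write the polarization of $\int_\Sigma\FF\phi\,d\xi$ as $\rho^2(x\cdot\bar y+F)$. Then $F$ is a model on $B_{4R}$ of accuracy $\sigma(s')$ and of every width $r<1-s$. This remains true if the rescaling at $q$ is carried out in another chart.
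\end{lemma}

We write $F_s$ for the model with $s'=s$. The condition $\rho\le\rho_k$ enters Sections \ref{SecLocal} and \ref{SecUpper} only through these models.

In the next two lemmas $U_i'\Subset U_i$, and $A',\rho_k'$ denote the quantities $A,\rho_k$ computed with the sets $U_i'$.

\begin{lemma}\label{lemGevrey}
We have $\liminf k^\beta\rho_k'\ge\gamma_aA^{-1/(2a-1)}$ and $\gamma_a(A')^{-1/(2a-1)}\ge\liminf k^\beta\rho_k$.
\end{lemma}

\begin{lemma}\label{lemDC}
If the hypothesis of Corollary \ref{DC} holds in each chart, then $r_k\to0$, $kr_k^2/\log k\to\infty$, and $\rho_k'\ge cr_k$ for some $c>0$.
\end{lemma}

\subsection{The local kernel of a model}
Given a model $F$, put $\Psi=x\cdot\bar y+F$, $J=\det\Psi_{x\bar y}$, $b_m=b_m[\Psi]$ and $b^{(N)}=\sum_{m<N}\la^{-m}b_m$.

\begin{prop}\label{Local}
Let $0<r'<r\le3$ and $y\in B_{3R}$, and let $F$ be a model of width $r$ on $B(y,4)$. There are $C,\delta_0>0$, depending only on $n,r,r'$, with the following properties.

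{\rm(i)} $|b_m(x,\bar y)|\le(Cm)^m$ for $|x-y|\le r'$ and $m\ge1$.

{\rm(ii)} For $0<\delta\le\delta_0$ and $N=[\delta\la]$ there is $c>0$ such that, for $x\in B_{3R}$,
\[
[\KK-e^{\la\Psi}b^{(N)}](x,y)\preceq e^{-c\la}\ \text{ if }|x-y|\le r',\qquad [\KK](x,y)\preceq e^{-c\la}\ \text{ if }|x-y|\ge r'/2 .
\]
\end{prop}

\begin{proof}
Let $\eta=\frac15\min\{r',r-r'\}$.

\emph{Step 1: Laplace's method.} At an interior point $(x,\bar y)$ of the tube put
\[
\Phi(z,z')=\Psi(x+z,\bar y+z')-\Psi(x+z,\bar y)-\Psi(x,\bar y+z')+\Psi(x,\bar y)=Hz\cdot z'+\Phi_3(z,z'),
\]
where $H=I+o(1)$ and $\Phi_3$ vanishes to third order. For a holomorphic germ $u(z,z')$ define
\[
\LL_lu=\frac1{\det H}\sum_{\mu=0}^{2l}\frac{(-1)^\mu}{\mu!(l+\mu)!}(\partial_z\cdot H^{-1}\partial_{z'})^{l+\mu}(\Phi_3^\mu u)(0).
\]
Let $\|u\|_\infty$ be the supremum over $|z|,|z'|\le2\eta$. For $|x-y|\le r'+\eta$, Cauchy's estimates give
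\begin{equation}\label{Lbound}
|\LL_lu|\le C^{l+1}l!\,\|u\|_\infty .
\end{equation}
For $x=y$ and $N\ge1$ we claim that
\begin{equation}\label{Laplace}
\Big|\frac{\la^n}{\pi^n}\int_{|z|<\eta}e^{-\la\Phi(z,\bar z)}u(z,\bar z)\,dz-\sum_{l<N}\la^{-l}\LL_lu\Big|\le C(CN/\la)^N\|u\|_\infty .
\end{equation}
Indeed, the function $\tau\mapsto u(\tau z,\tau\bar z)\exp(-\la\tau^{-2}\Phi_3(\tau z,\tau\bar z))$ is holomorphic and bounded by $e^{\la|z|^2/2}\|u\|_\infty$ for $|\tau|\le2\eta/|z|$. Its Taylor coefficients $p_j(z,\bar z)$ are polynomials, and $|p_j|\le(|z|/2\eta)^je^{\la|z|^2/2}\|u\|_\infty$. Hence for all $z\in\CC^n$
\[
\Big|1_{\{|z|<\eta\}}\,ue^{-\la\Phi_3}-\sum_{j<2N}p_j\Big|\le2(|z|/\eta)^{2N}e^{\la|z|^2/2}\|u\|_\infty .
\]
Integrate against $(\la/\pi)^ne^{-\la Hz\cdot\bar z}$. The terms with $j$ odd give $0$, and $p_{2l}$ gives $\la^{-l}\LL_lu$. This proves \eqref{Laplace}, and the same proof works with any positive number in place of $\la$.

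\emph{Step 2: the coefficients.} We recall \cite[Proposition 2.5]{BBS}. For a fixed analytic potential with polarization $\Psi$, the kernel $(t/\pi)^ne^{t\Psi}\sum_{j\le N}t^{-j}b_j$ reproduces local holomorphic functions $u$ at $y$, up to $O(t^{n-N-1})e^{t\Psi(y,\bar y)/2}\|u\|$ as $t\to\infty$. The norm is that of $L^2(e^{-t\Psi}J)$. Apply this to $u(\cdot-y)e^{t\Psi(\cdot,\bar y)}$ with $u$ a fixed germ, and compare powers of $t$ using \eqref{Laplace}. At diagonal points we obtain
\begin{equation}\label{formal}
\sum_{l+j=m}\LL_l\big(u(z)\,b_j(y,\bar y+z')\,J(y+z,\bar y+z')\big)=\begin{cases}u(0),&m=0,\\0,&m\ge1.\end{cases}
\end{equation}
Take $u=1$ and conjugate, using $\overline{b_j(x,\bar y)}=b_j(y,\bar x)$. This gives
\begin{equation}\label{recursion}
b_m=-\sum_{l=1}^mP_lb_{m-l},\qquad P_l=\sum_{|\alpha|\le l}\frac{\LL_l(z^\alpha J)}{\alpha!}\,\partial_x^\alpha .
\end{equation}
To see that only $|\alpha|\le l$ occurs, compute the Laplace integral in Bochner coordinates. There $\Phi_3=O(|z|^2|z'|^2)$, so $\Phi_3^\mu z^\alpha$ vanishes to order $2\mu+|\alpha|$ in the first variable, in which it is differentiated $l+\mu$ times. By analytic continuation from the diagonal, \eqref{recursion} holds on the whole tube. It also shows that $b_m$ involves derivatives of $\Psi$ of order at most $2m+2$.

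Fix $y$. By \eqref{Lbound}, $P_l$ maps bounded holomorphic functions on $B(y,t)$ to bounded holomorphic functions on $B(y,t-\kappa)$ with norm at most $(Cl/\kappa)^l$, for $0<\kappa\le\eta<t\le r'+\eta$. Now $b_m$ is a sum of $2^{m-1}$ terms $\pm P_{l_1}\cdots P_{l_\nu}1$ with $\sum l_i=m$. Taking $\kappa=\eta l_i/m$ for the $i$th factor proves (i).

\emph{Step 3: the reproducing property.} At the diagonal point $y$ define
\[
\mathcal I(u)=\frac{\la^n}{\pi^n}\int_{|z|<\eta}e^{-\la\Phi(z,\bar z)}u(z)\,b^{(N)}(y,\bar y+\bar z)\,J(y+z,\bar y+\bar z)\,dz .
\]
Apply \eqref{Laplace} with $N-j$ terms to the summand containing $b_j$, and use (i) and \eqref{formal}. If $\delta_0$ is small,
\begin{equation}\label{bounded}
|\mathcal I(u)-u(0)|\le CN(CN/\la)^N\|u\|_\infty\le e^{-N}\|u\|_\infty .
\end{equation}
Suppose now only that $u\preceq e^{\la|z|^2/2}$ for $|z|\le2\eta$. The homogeneous parts of $u$ satisfy $u_m(z)\preceq(|z|/t)^me^{\la t^2/2}$ for $0<t\le2\eta$. Let $\kappa>0$ be small. Taking $t=\sqrt\kappa$ gives $\|\sum_{m\le\kappa\la}u_m\|_\infty\preceq e^{N/2}$, and we apply \eqref{bounded} to this part. Taking $t=\sqrt2|z|$ gives $\sum_{m>\kappa\la}|u_m(z)|\preceq2^{-\kappa\la/2}e^{\la|z|^2}$ for $|z|<\eta$. Since $e^{-\la\Phi}\preceq e^{-\la|z|^2}$, we conclude that
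\begin{equation}\label{growing}
\mathcal I(u)-u(0)\preceq e^{-c\la}.
\end{equation}

Let $\chi_1\in C_0^\infty(B(y,\eta))$ equal $1$ on $B(y,\eta/2)$, and consider the section
\[
v=\chi_1\,e^{\la\Psi(\cdot,\bar y)-\la\Psi(y,\bar y)/2}\,b^{(N)}(\cdot,\bar y).
\]
Let $\tilde u\in H^0(M,L^k)$ have norm one. By \eqref{HM}, we may apply \eqref{growing} to
\[
u(z)=\tilde u(y+z)e^{-\la\Psi(y+z,\bar y)+\la\Psi(y,\bar y)/2}.
\]
Inserting $\chi_1$ and replacing the model weight by the true weight change $\mathcal I(u)$ by exponentially small amounts. Thus $(\tilde u,v)-\tilde u(y)e^{-\la\Psi(y,\bar y)/2}\preceq e^{-c\la}$, which means that
\[
\|\Pi_kv-\KK(\cdot,y)e^{-\la\Psi(y,\bar y)/2}\|\preceq e^{-c\la}.
\]
Since $\|\bar\partial v\|\preceq e^{-\la\eta^2/8}$, we may replace $\Pi_kv$ by $v$. Now apply the second estimate in \eqref{HM}: to the difference if $|x-y|\le\eta/4$, and to $\KK(\cdot,y)$ otherwise. In the latter region $[e^{\la\Psi}b^{(N)}]\preceq e^{-\la|x-y|^2/2}$ is itself exponentially small. This proves (ii).
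\end{proof}

\section{Gaussian upper bounds and the proof of Theorem \ref{Upper}}\label{SecUpper}

The constant $c$ in Proposition \ref{Local} is small, so that proposition gives asymptotics only on a small fraction of the desired range. To go further we regard $\KK$ as a local inverse of a Toeplitz operator on Fock space, and invert in an algebra that keeps track of the exact Gaussian decay.

\subsection{Local Fourier expansions}
For $\zeta\in\CC^n$ let $E_\zeta(x,\bar y)=e^{\la(x\cdot\bar\zeta-\bar y\cdot\zeta)}$. On the diagonal this is a character $E_\zeta(z)$, of frequency $2k\rho|\zeta|$ in the original coordinates. Let $\vartheta(z)=\vartheta_0(z/R)$, where $\vartheta_0\in C_0^\infty(B_{5/2})$ is real and equals $1$ on $B_2$. Let
\[
\chi=1_{B_R}*(\la/\pi R)^ne^{-\la|z|^2/R}.
\]
The function $\chi$ extends to an entire function on $\mathbb R^{2n}\otimes\CC$. For bounded imaginary part we have $\chi\preceq1$; moreover $1-\chi$ is negligible when the real part lies in $B_{R/2}$, and $\chi$ is negligible when it lies outside $B_{2R}$. For smooth $u$ on $B_{3R}$ put
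\[
\hat u(\zeta)=(\la/\pi)^{2n}\int\vartheta\chi u\,E_{-\zeta}\,dz,\qquad\text{so that}\qquad\vartheta\chi u=\int\hat u(\zeta)E_\zeta\,d\zeta .
\]

\begin{lemma}\label{lemFourier}
Let $u$ be holomorphic near $\TT_r$, with $u\preceq1$ on $\TT_r$. Then $\hat u(\zeta)\preceq e^{-\la r|\zeta|}$ for bounded $\zeta$. For fixed $s>0$ and $r'<r$,
\[
u(x,\bar y)-\int_{|\zeta|\le s}\hat u(\zeta)E_\zeta(x,\bar y)\,d\zeta\preceq e^{-\la s(r-|x-y|)}\qquad\text{on }\TT_{r'}(B_{R/2}).
\]
\end{lemma}

\begin{proof}
For $|v|\le r$ let $u_v(z)=\vartheta(z)(\chi u)(z+\frac v2,\bar z-\frac{\bar v}2)$ and $I_v(\zeta)=(\la/\pi)^{2n}\int u_vE_{-\zeta}dz$. Changing $v$ shifts the contour in an imaginary direction. The error terms in Stokes' formula contain $d\vartheta$, on whose support $\chi$ is negligible. Therefore
\[
I_v(\zeta)-e^{-\la\Real(v'-v)\cdot\bar\zeta}I_{v'}(\zeta)
\]
is negligible, uniformly, whenever $\Real(v'-v)\cdot\bar\zeta\ge0$. In particular, for bounded $\zeta$ we have $I_v=e^{\la\Real v\cdot\bar\zeta}\hat u$ up to a negligible error.

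The choice $v'=v+(r-|v|)\zeta/|\zeta|$ bounds $I_v$ by $e^{o(\la)-\la(r-|v|)|\zeta|}$ plus a negligible constant. For $v=0$ this is the first assertion. For $|v|\le r'$, integration by parts also gives $I_v\preceq(1+|\zeta|)^{-4n-2}$. Taking a geometric mean, we may multiply the negligible constant by $(1+|\zeta|)^{-2n-1}$. Hence $\int_{|\zeta|>s}|I_v|\preceq e^{-\la s(r-|v|)}$, and Fourier inversion for $u_v$ with $v=x-y$ finishes the proof.
\end{proof}

For $0<s\le\frac12$ let $g_s=e^{-\la F_s}\det(I+(F_s)_{x\bar y})$. Then $g_s^{\pm1}\preceq1$ on $\TT_r$ for every $r<1-s$. By Lemmas \ref{lemModel} and \ref{lemFourier}, for bounded $\zeta$,
\begin{equation}\label{gs}
g-g_s\preceq e^{-\la\sigma(s)}\ \text{ on }B_{3R},\qquad\hat g_s(\zeta)\preceq e^{-\la(1-s)|\zeta|}.
\end{equation}
Choose $s$ from a finite grid, as close as possible to $\min\{|\zeta|,\frac12\}$, and let the mesh tend to zero. We obtain
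\begin{equation}\label{ghat}
\hat g(\zeta)\preceq e^{-\la\sigma(|\zeta|)}\quad\text{for bounded }\zeta .
\end{equation}
Also $\int|\hat g|\preceq1$, since each derivative of $g$ is $\preceq1$.

\subsection{Weighted algebras of Weyl operators}
We identify operators on $L^2(d\gamma)$ with their kernels. Let
\[
W_\zeta(x,y)=e^{-\la|\zeta|^2/2}E_\zeta(x,\bar y)e^{\la x\cdot\bar y}.
\]
Then $W_0$ is the projection onto the entire functions, and $W_\zeta u(x)=e^{\la x\cdot\bar\zeta-\la|\zeta|^2/2}(W_0u)(x-\zeta)$. Consequently
\[
[W_\zeta](x,y)=e^{-\la|x-y-\zeta|^2/2},\qquad W_0E_\zeta W_0=e^{-\la|\zeta|^2/2}W_\zeta,
\]
and $W_\zeta W_{\zeta'}$ equals $W_{\zeta+\zeta'}$ times a constant of modulus one.

For $r\ge0$ let $\nu_r(s)=rs-s^2/2$ if $s\le r$, and $\nu_r(s)=r^2/2$ if $s\ge r$. Let $\Alg_r$ consist of the sequences $X=\int W_\zeta\,d\mu(\zeta)$, where $\mu$ is a complex measure supported in a ball independent of $k$ and $\int e^{\la\nu_r(|\zeta|)}d|\mu|\preceq1$. Since $\nu_r$ is concave and nondecreasing, $\nu_r(|\zeta|)$ is subadditive. So $\Alg_r$ is an algebra, and it decreases as $r$ increases. The elementary inequality $\nu_r(s)+\frac12(t-s)^2\ge\frac12\min\{t,r\}^2$ for $s,t\ge0$ gives
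\begin{equation}\label{Abound}
[X](x,y)\preceq e^{-\la\min\{|x-y|,r\}^2/2},\qquad X\in\Alg_r .
\end{equation}

We say that an estimate holds \emph{locally} if it holds on $B_{R'}$, or on $B_{R'}\times B_{R'}$, for every sequence $R'=o(R)$. We write $X=\OO(e^{-\ell\la})$ if $[X]\preceq1$ everywhere and $[X]\preceq e^{-\ell\la}$ locally. For $\ell,\ell'\ge0$,
\begin{equation}\label{product}
X=\OO(e^{-\ell\la}),\quad X'=\OO(e^{-\ell'\la}),\quad X'\in\Alg_0\quad\Longrightarrow\quad XX',\ X'X=\OO(e^{-(\ell+\ell')\la}).
\end{equation}
Indeed, $[X']$ has Gaussian decay beyond a fixed distance from the diagonal. So, taking $R'\ge1$, the points outside $B_{\sqrt{RR'}}$ contribute negligibly to the composition.

Let $P$ be the self-adjoint operator whose kernel is $\KK$ on $B_{3R}\times B_{3R}$ and $0$ elsewhere, and let
\[
T=\int_{|\zeta|\le2}\hat g(\zeta)e^{-\la|\zeta|^2/2}W_\zeta\,d\zeta .
\]

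\begin{lemma}\label{lemInverse}
We have $T\in\Alg_1$. The operators $PW_0-P$, $PT-W_0$ and $TP-W_0$ are $\OO(e^{-\la})$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{ghat}, because $\sigma(s)+s^2/2\ge\nu_1(s)$.

The mean value property on $B(y,R)$ of the antiholomorphic function $z\mapsto\KK(x,z)e^{-\la y\cdot(\bar z-\bar y)}$ shows that $[PW_0-P](x,y)$ is negligible for $y\in B_{2R}$. Next, $[T-W_0\vartheta\chi gW_0]\preceq e^{-2\la}$. Let $x,y\in B_{R/4}$ and $e_y(z)=e^{\la z\cdot\bar y}$. In an integral against $e_y$, only $z\in B_{R/2}$ contributes more than a negligible amount. So, up to $\OO(e^{-\la})$,
\[
PT(x,y)=\int\KK(x,z)\vartheta(z)e_y(z)g(z)\,d\gamma(z)=\Pi_k(\vartheta e_y)(x).
\]
Since $e^{-\la|y|^2/2}\|\bar\partial(\vartheta e_y)\|$ is negligible, \eqref{HM} shows that this equals $e_y(x)=W_0(x,y)$ up to a negligible error. Taking adjoints gives the statement for $TP$.
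\end{proof}

\subsection{Proof of Theorem \ref{Upper}}
We prove that
\begin{equation}\label{upper}
[\KK](x,y)\preceq e^{-\la\min\{|x-y|,1\}^2/2}\quad\text{locally},
\end{equation}
which contains the theorem. Fix $0<r<1$, and take a model $F_s$ of width larger than $r$. Let $u=e^{\la F_s}b^{(N)}$, with $b^{(N)}$ as in Proposition \ref{Local}. Then $u\preceq1$ on $\TT_r$, so by Lemma \ref{lemFourier}
\[
S=\int_{|\zeta|\le r}\hat u(\zeta)e^{\la|\zeta|^2/2}W_\zeta\,d\zeta\in\Alg_r .
\]
The same lemma gives $[S-e^{\la\Psi}b^{(N)}]\preceq e^{-\la r^2/2}$ locally for $|x-y|\le r/2$. For $|x-y|\ge r/2$, \eqref{Abound} gives $[S]\preceq e^{-\la r^2/8}$. By Proposition \ref{Local}, $P-S=\OO(e^{-c\la})$ for some $c\in(0,1)$. Hence
\[
Y=W_0-TS=(W_0-TP)+T(P-S)
\]
belongs to $\Alg_r$ and is $\OO(e^{-c\la})$. By Lemma \ref{lemInverse} and \eqref{product}, $P=S+PY+\OO(e^{-\la})$. Iterating a fixed number $m\ge1/c$ of times gives
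\[
P=S+SY+\dots+SY^{m-1}+\OO(e^{-\la}).
\]
The sum lies in $\Alg_r$, so $P$ satisfies \eqref{Abound} locally. As $r<1$ is arbitrary, \eqref{upper} follows. \qed

\section{From upper bounds to asymptotics and the proof of Theorem \ref{Main}}\label{SecMain}

\begin{prop}\label{Relative}
Let $F$ be any model of width $r\le3$ on $B_4$, and let $0<r''<\min\{r,1\}$. If $\delta>0$ is small in terms of $n,r,r''$, and $N=[\delta\la]$, then for some $c>0$
\[
\KK(x,0)=e^{\la\Psi(x,0)}\big(b^{(N)}(x,0)+O(e^{-c\la})\big),\qquad|x|\le r''.
\]
\end{prop}

\begin{proof}
Choose $r''<r'<\min\{r,1\}$. The function $\KK(x,0)e^{-\la\Psi(x,0)}-b^{(N)}(x,0)$ is holomorphic for $|x|\le r'$. It is $\preceq1$ by \eqref{upper} and Proposition \ref{Local}(i). It is $\preceq e^{-c\la+\la|x|^2/2}$ by Proposition \ref{Local}(ii), hence exponentially small on a fixed ball around $0$. Apply Hadamard's three circles theorem on each complex line through $0$.
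\end{proof}

\subsection{Proof of Theorem \ref{Main}}
Take $q=y$. For small $\theta$, the set $\Sigma=\{|\xi|\le\theta k\rho\}$ satisfies the hypothesis of Lemma \ref{lemModel} with fixed $0<s'\le s<\eps/4$. So $\psi_k$ gives a model of width $1-\eps/4$, and we apply Proposition \ref{Relative} with $r''=1-\eps/2$. The quantity $K_ke^{-k\psi_k}$ is independent of the frame, and by scaling $\la^{-j}b_j[\Psi]=k^{-j}b_j[\psi_k]$. This proves the expansion. The last assertion follows from $\sum_{1\le j<N_0}(Cj/\la)^j=O(1/\la)$. \qed

\subsection{Proof of Corollary \ref{Gevrey}(i)}
Choose $\gamma<\gamma'<\gamma_aA^{-1/(2a-1)}$. After shrinking the $U_i$ slightly, $\rho=\gamma'k^{-\beta}$ is admissible by Lemma \ref{lemGevrey}, and $\la=\gamma'^2k^{1/(2a-1)}$. Write $N=N_0$, so that $\rho N^{a-1}\le\gamma'\delta^{a-1}$.

Take $q=y$, and let $F$ be the polarized Taylor polynomial of $f$ at $0$ of degree $4N$. On $B_8\times B_8$, the term of degree $m$, for $3\le m\le4N+1$, is at most
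\[
C^m\rho^{m-2}m!^{a-1}\le C'\rho\,2^{-m}
\]
if $\delta$ is small. The same estimate shows that the Taylor remainder is $\preceq2^{-4N}$ in $C^2(B_4)$. So $F$ is a model of width $3$ on $B_4$, and Proposition \ref{Relative} applies with $\gamma/\gamma'<r''<1$.

By Proposition \ref{Local}(i) with $r'=2$, on $|x|\le1$ the functions $\Psi(x,0)$ and $b^{(N)}(x,0)$ differ by $O(2^{-N})$ from their Taylor polynomials of degree $N-1$. These polynomials involve only derivatives of $\Psi$ at $0$ of order at most $3N$. They therefore agree with the Taylor polynomials at $x=y$ of $\psi(x,\bar y)$ and $\sum_{j<N}k^{-j}b_j(x,\bar y)$, written in the rescaled coordinates and frame. By the assumed bounds, the Taylor remainders of these last two functions are $O((C\rho N^{a-1})^N)=O(2^{-N})$ for small $\delta$. Since $k2^{-N}=O(e^{-c\la})$, the result follows. \qed

\subsection{Proof of Corollaries \ref{Complete} and \ref{DC}}
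Apply Theorem \ref{Main} with $\eps/4$, on a slightly larger set than $U'$. By \eqref{dstar} and Lemma \ref{lemFBI}(c), each derivative of $\psi_k$ is uniformly bounded for $d\le(1-\eps/4)\rho$. On the diagonal $\psi_k-\phi=O(k^{-\infty})$ in $C^\infty$, since $k\rho\ge\sqrt k$. Thus, for fixed $N'$, the holomorphic function
\[
(\pi/k)^nK_ke^{-k\psi_k}-\sum_{j<N'}k^{-j}b_j[\psi_k]
\]
is bounded for $d\le(1-\eps/4)\rho$, and is $O(k^{-N'})$ on the diagonal by \eqref{smooth}. Apply the two constants theorem on the discs $\{q+\tau v:|\tau|\le(1-\eps/2)\rho/2\}\subset\mathbb R^{2n}\otimes\CC$, where $|v|_q=1$; their real diameters lie on the diagonal. It follows that the function is $O(k^{-cN'})$ for $d\le(1-\eps)\rho$, with $c>0$ independent of $N'$. Taking $N'$ large proves Corollary \ref{Complete} with $\psi_k$ in place of $\psi$.

Let $C_0$ satisfy $|\xi|_q\le C_0|\xi|$. Let $\chi_0$ be smooth, equal to $1$ on $[0,1-\eps/2]$ and to $0$ on $[1-\eps/4,\infty)$. For $x$ near $y$ define
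\[
\psi(x,\bar y)=\int\chi_0\Big(\frac{d(x,y)}{d_*(C_0|\xi|)}\Big)\FF\phi(x,\bar y;\xi)\,d\xi .
\]
By \eqref{dstar}, the derivatives of the cut-off grow at most polynomially in $\xi$. So the integral converges in $C^\infty$ by Lemma \ref{lemFBI}(c). For each $\xi$ the cut-off equals $1$ near the diagonal, hence $\psi$ is an almost holomorphic extension of $\phi$. It has the stated symmetry because $\overline{\FF\phi(p,\xi)}=\FF\phi(p,-\xi)$ for real $p$. If $d\le(1-\eps)\rho$ and $|\xi|\le\theta k\rho$ with $\theta$ small, the cut-off equals $1$, again by \eqref{dstar}. Therefore $\psi-\psi_k=O(k^{-\infty})$ in that region, with all derivatives. This proves Corollary \ref{Complete}.

Corollary \ref{DC} is the case $N=1$, applied to a single chart with $\rho=cr_k$. After shrinking $U_i$ slightly, this sequence is admissible by Lemma \ref{lemDC}. \qed

\section{Optimality of the radius and the proof of Theorem \ref{Optimal}}\label{SecOptimal}

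\subsection{Reduction to a single frequency}
Theorem \ref{Main} gives $Z_j\ge(1-o(1))\rho_j$. Since $\sqrt j\rho_j$ is nondecreasing, this proves the lower bound in Theorem \ref{Optimal}. The same two facts show that the displayed formula implies the last assertion of the theorem.

Suppose that the upper bound fails. Then for some $\eps\in(0,\frac18)$ and infinitely many $k'$,
\[
\sqrt jZ_j\ge(1+4\eps)\sqrt{k'}\rho_{k'}\qquad\text{for all }j\ge k'.
\]
Let $\La'$ attain the infimum defining $\rho_{k'}$ up to a factor $1+o(1)$. Since $w\ge1$ and $\rho_{k'}\to0$, both $\La'$ and $w_*=w(\La')+1$ tend to infinity. There are a chart $V_i$, a point $p\in U_i$ and a covector $\xi$ with
\begin{equation}\label{large}
\La:=|\xi|_p\ge\La',\qquad|\FF\phi(p,\xi)|\ge e^{-w_*}.
\end{equation}
Put $k=\lceil k'(\La/\La')^2\rceil\ge k'$. As $w(\La)\le w_*$,
\[
\sqrt{k'}\rho_{k'}\le\sqrt k\rho_k\le\sqrt k\Big(\frac{2w_*}\La+\frac\La{2k}\Big)=(1+o(1))\sqrt{k'}\rho_{k'} .
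\]
From now on we work with these $k$ and with $\rho=\rho_k$. Writing $s=\La/(2k\rho)$, we get
\begin{equation}\label{critical}
w_*=\la s(1-s+o(1)),\qquad Z_j\ge(1+3\eps)\rho\quad\text{for }k\le j\le(1+\eps)k .
\end{equation}
Along a subsequence, $i$ is fixed and $s\to s_0\in[0,1]$. In fact $s_0\le\frac12$, since $s\ge\frac12$ implies $w_*\ge w(k\rho)\ge\la/4$. We shall contradict \eqref{large}.

We rescale in the chart $V_i$, at points $q$ of a small ball $B(p,t_1)$ of fixed radius. The models $F_{s'}$, $0<s'\le\frac12$, exist at all these points because the sets $U_{i'}$ cover $M$. They also serve for the powers $L^j$ with $k\le j\le2k$, with $j\rho^2$ in place of $\la$. Their accuracy is at worst halved, and for $j=k+1$ it is unchanged.

\begin{lemma}\label{lemLog}
For $k\le j\le(1+\eps)k$, in the rescaled coordinates and frame,
\[
(\pi/j)^nK_j(x,y)=\exp\big(j\rho^2(x\cdot\bar y+\Gamma_j(x,\bar y))\big),
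\]
where $\Gamma_j$ is holomorphic near $\TT_{1+2\eps}$, real on the diagonal, and tends to $0$ on $\TT_{1+2\eps}$ uniformly in $j$ and $q$.
\end{lemma}

\begin{proof}
By \eqref{critical}, the logarithm exists on the convex set $\TT_{1+5\eps/2}(B_{4R})$. The bound $[\KK]\preceq1$ gives $\Real\Gamma_j\le\frac12|x-y|^2+o(1)$. Proposition \ref{Local} gives $\Gamma_j=o(1)$ for $y\in B_{3R}$ and $|x-y|$ less than a small constant. Fix $y$. By the Borel--Carath\'eodory inequality, $\Gamma_j(\cdot,\bar y)$ is uniformly bounded on $B(y,1+9\eps/4)$. The three circles theorem finishes the proof.
\end{proof}

We write the integrand of \eqref{FBI} as $e^{i\langle p-t,\xi\rangle}\Omega(t)(\chi_i\phi)(t)$, absorbing the constant into $\Omega$. The function $\Omega$ is entire, and for real $t,t'$ in a bounded set
\begin{equation}\label{window}
|\Omega(t+it')|\le Ce^{-|\xi||p-t|^2+|\xi||t'|^2}.
\end{equation}

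\subsection{The case $s_0=0$}
Here $w_*=(1+o(1))\rho\La/2=o(\la)$. We approximate $\phi$ by Richardson extrapolation of the functions
\[
\phi_j(q)=j^{-1}\log\big((\pi/j)^nK_j(q,q)\big),\qquad k\le j\le(1+\eps)k,
\]
taken in the original frame. Let $1\le N=o(\la)$. By Proposition \ref{Local} at $x=y=0$,
\[
e^{j(\phi_j(q)-\phi(q))}=B_q\big(1/(j\rho^2)\big)+O\big((CN/\la)^N\big),\qquad B_q(\tau)=\sum_{m<N}b_m(0,0)\tau^m .
\]
The polynomial $B_q$ does not depend on $j$, and $|B_q-1|\le\frac13$ for $|\tau|\le1/(4CN)$. Expanding $\log B_q$ in this disc gives
\[
\phi_j(q)=Q_q(1/j)+O\big((C'N/\la)^N\big),
\]
where $Q_q$ is a polynomial of degree at most $N$ with $Q_q(0)=\phi(q)$.

Take $j_l=k+l[\eps k/N]$ for $0\le l\le N$. Lagrange's formula gives $Q_q(0)=\sum_l\alpha_lQ_q(1/j_l)$, with
\[
\alpha_l=\prod_{m\ne l}\frac{j_l}{j_l-j_m},\qquad\sum_l|\alpha_l|\le\Big(\frac{4N}\eps\Big)^N\frac{2^N}{N!}\le C_1^N,\qquad C_1=\frac{8e}\eps .
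\]
So $\Theta=\sum\alpha_l\phi_{j_l}$ satisfies $|\phi-\Theta|\le C(C_1C'N/\la)^N$ on $B(p,t_1)$.

Choose $v$ with $|v|_p=1$ and $\langle v,\xi\rangle=\La$. We may assume that $|v|_q\le1+\eps/2$ on $B(p,t_1)$. By Lemma \ref{lemLog}, $\Theta$ extends holomorphically near the points $q-i\tau v$ with $0\le\tau\le(1+\eps)\rho/2$, and it is $O(C_1^N)$ there. In \eqref{FBI}, replace $\phi$ by $\Theta$ on $B(p,t_1)$ and shift this part of the contour by $-i(1+\eps)\rho v/2$. By \eqref{window}, the lateral boundary and the rest of the integral contribute $O(C_1^Ne^{-c\La})$. Since $\La/w_*\to\infty$,
\[
|\FF\phi(p,\xi)|\le CC_1^Ne^{-(1+\eps+o(1))w_*}+C(C_1C'N/\la)^N .
\]
Take $N=[\eps w_*/(2\log C_1)]$. Then $N/\la\to0$, so both terms are $o(e^{-w_*})$. This contradicts \eqref{large}.

\subsection{The case $0<s_0\le\frac12$}
Here $w_*=\la(\sigma(s_0)+o(1))$. Call a quantity \emph{subcritical} if it is $\preceq e^{-\la(\sigma(s_0)+c)}$ for some $c>0$. We must show that $\FF\phi(p,\xi)$ is subcritical.

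Fix $s_1\in(s_0/2,s_0)$ with $s_0-s_1\le2\eps$. By concavity,
\begin{equation}\label{sone}
2\sigma(s_1)>\sigma(s_0),\qquad\ell:=\min\{\tfrac12,2\nu_1(s_1)\}>\nu_1(s_0)=\sigma(s_0)+\tfrac12s_0^2 .
\end{equation}
We use the window $G=\exp(-k|t-q|^2/\sqrt R)$. In the rescaled coordinates $G=e^{-\la Q(z)/\sqrt R}$, where the quadratic form $Q$ is comparable to $|z|^2$. It is negligible outside $B_{\sqrt R}$. Put
\[
\langle u\rangle(\zeta)=\int\vartheta\chi u\,GE_{-\zeta}\,dz=\int\hat u(\zeta')\check G(\zeta'-\zeta)\,d\zeta',\qquad\check G(\zeta)=\int GE_\zeta\,dz .
\]
Here $\check G=C_ke^{-\la\sqrt RQ^*(\zeta)}$, with $C_k\preceq1$ and $Q^*$ comparable to $|\zeta|^2$. So $\check G$ is negligible for $|\zeta|\ge R^{-1/8}$, and the bounds on $\hat u$, $\hat g_s$ and $\hat g$ in Section \ref{SecUpper} also hold for $\langle u\rangle$, $\langle g_s\rangle$ and $\langle g\rangle$.

\smallskip
\emph{Step 1: $\langle g\rangle(\zeta)$ is subcritical for $|\zeta|$ in a fixed neighborhood of $s_0$.}
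By Lemma \ref{lemLog}, $u=e^{\la\Gamma_k}\preceq1$ on $\TT_{1+\eps}$. Hence
\[
S=\int_{|\zeta|\le1}\hat u(\zeta)e^{\la|\zeta|^2/2}W_\zeta\,d\zeta\in\Alg_{1+\eps}.
\]
We have $P-S=\OO(e^{-\la/2})$. For $t=|x-y|\le1$ this follows from Lemma \ref{lemFourier}, since $\frac12t^2+1-t\ge\frac12$. For $t\ge1$ it follows from \eqref{Abound} and \eqref{upper}.

Write $T=T_0+T_1$, where $T_0$ is the part of the defining integral with $|\zeta|\le s_1$. Then $T_1=\OO(e^{-\la\nu_1(s_1)})$. By Lemma \ref{lemInverse}, $T_1PT_1=T-2T_0+T_0PT_0+\OO(e^{-\la})$. Therefore
\[
X:=T-2T_0+T_0ST_0=\OO(e^{-\ell\la}).
\]
Let $\mu_T,\mu_0,\mu_1$ be the measures representing $T,T_0,T_0ST_0$, and put $\mu_X=\mu_T-2\mu_0+\mu_1$. Up to a negligible error,
\[
\langle g\rangle(\zeta)=\int m\,d\mu_T=\int m\,d\mu_X+2\int m\,d\mu_0-\int m\,d\mu_1,\qquad m(\zeta')=e^{\la|\zeta'|^2/2}\check G(\zeta'-\zeta).
\]
Let $(s_0+s_1)/2\le|\zeta|\le1$. The term with $\mu_0$ is then negligible.

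For the term with $\mu_1$, consider the subadditive weight $(1-s_1/2)\min\{|\zeta'|,s_0\}$. It is at most $\nu_1(|\zeta'|)$ for $|\zeta'|\le s_1$. It is at most $\nu_{1+\eps}(|\zeta'|)$ everywhere, because $s_0-s_1\le2\eps$. Hence
\[
\int m\,d\mu_1\preceq\exp\la\big(\tfrac12|\zeta|^2-(1-\tfrac12s_1)\min\{|\zeta|,s_0\}\big).
\]

For the term with $\mu_X$, a Gaussian integration gives
\[
\int E_{\zeta'}(z)\,d\mu_X(\zeta')=\Big(\frac{2\la}\pi\Big)^n\int X(z+t,z-t)\,e^{-\la(z+t)\cdot(\bar z-\bar t)-2\la|t|^2}dt .
\]
The integrand on the right has modulus $[X](z+t,z-t)$. So the left side is $\preceq1$ everywhere and $\preceq e^{-\ell\la}$ locally. The function $m$ is a Gaussian with maximum $\preceq e^{\la|\zeta|^2/2}$, whose exponent has Hessian comparable to $-\la\sqrt R$. Thus $m(\zeta')=\int\check m(z)E_{\zeta'}(z)dz$ with $\check m(z)\preceq e^{\la|\zeta|^2/2-c\la|z|^2/\sqrt R}$, and
\[
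\int m\,d\mu_X\preceq e^{\la(|\zeta|^2/2-\ell)}.
\]
At $|\zeta|=s_0$ both bounds are subcritical, by $s_1<s_0$ and \eqref{sone}. By continuity this proves Step 1.

\smallskip
\emph{Step 2: passage from $g$ to $\phi$.}
Let $|q-p|\le\rho^{1/4}$. Up to a constant of modulus one, $e^{-i\langle t,\xi\rangle}=E_{-\zeta_0}(z)$, where $|\zeta_0|=|\xi|_q/(2k\rho)\to s_0$. By \eqref{gs} and \eqref{ghat}, for bounded $\zeta$,
\[
\langle g-g_{s_1}\rangle(\zeta)\preceq e^{-\la\sigma(\max\{s_1,|\zeta|\})}.
\]
The function $\sigma(\max\{s_1,\cdot\})$ has Lipschitz constant $1-2s_1<1-s_1$. For $|\zeta|$ near $s_0$ the left side is subcritical, by Step 1, \eqref{gs} and the inequality $(1-s_1)s_0>\sigma(s_0)$. Combining the two bounds, there is $c>0$ such that
\begin{equation}\label{gain}
\langle g-g_{s_1}\rangle(\zeta_0-\zeta)\preceq e^{-\la(\sigma(s_0)+c)+\la(1-s_1)|\zeta|},\qquad|\zeta|\le1 .
\end{equation}

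By \eqref{window}, $\Omega\preceq1$ on $\TT_1$. Apply Lemma \ref{lemFourier} to $u=\Omega/g_{s_1}$. On $B_{R/2}$ we get $u=\int_{|\zeta|\le1}\hat uE_\zeta\,d\zeta$ up to an error $\preceq e^{-\la/2}$, with $\hat u\preceq e^{-\la(1-s_1)|\zeta|}$. Together with \eqref{gain}, this shows that $\langle\Omega(g/g_{s_1}-1)\rangle(\zeta_0)$ is subcritical. Next,
\[
\log(g/g_{s_1})-(g/g_{s_1}-1)\preceq e^{-2\la\sigma(s_1)},
\]
so $\langle\Omega\log(g/g_{s_1})\rangle(\zeta_0)$ is subcritical by \eqref{sone}.

Now
\[
\log(g/g_{s_1})=-k\rho^2(f-F_{s_1})+\log\frac{\det(I+f_{z\bar z})}{\det(I+(F_{s_1})_{z\bar z})}.
\]
Repeat the argument for $L^{k+1}$, keeping $\rho$, the model, $\Omega$, the window and the character unchanged. The change in $\chi$ has a negligible effect. Subtracting the two results removes the determinants, and shows that $\langle\Omega(f-F_{s_1})\rangle(\zeta_0)$ is subcritical.

Finally, $\Omega\cdot(\phi-\rho^2(f-F_{s_1}))$ is holomorphic and $\preceq1$ on $\TT_r$ for every $r<1-s_1$. Its contribution is $\preceq e^{-\la(1-s_1)s_0}$, which is subcritical. We conclude that
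\[
I(q)=\int e^{i\langle p-t,\xi\rangle}\,\Omega(t)\,(\chi_i\phi)(t)\,e^{-k|t-q|^2/\sqrt R}\,dt
\]
is subcritical, uniformly for $|q-p|\le\rho^{1/4}$.

\smallskip
\emph{Step 3: conclusion.}
We have $\FF\phi(p,\xi)=(k/\pi\sqrt R)^n\int I(q)\,dq$. If $|q-p|>\rho^{1/4}$, then $|t-p|$ or $|t-q|$ exceeds $\rho^{1/4}/2$. Both $|\xi|\rho^{1/2}/\la$ and $k\rho^{1/2}/(\la\sqrt R)$ tend to infinity, so these $q$ contribute a negligible amount. Hence $\FF\phi(p,\xi)$ is subcritical. This contradicts \eqref{large} and proves Theorem \ref{Optimal}. \qed

\subsection{Proof of Corollary \ref{Gevrey}(ii)}
We claim that $\liminf k^\beta Z_k=\liminf k^\beta\rho_k$ for every covering family of charts.

If $\rho_k\not\to0$, then $Ck^{-\beta}$ is admissible for every $C$, and both sides are infinite by Theorem \ref{Main}. If $\rho_k\to0$, Theorem \ref{Main} shows that the left side is at least the right side. Conversely, suppose that $Z_j\ge cj^{-\beta}$ for all large $j$. Since $\beta<\frac12$, we get $\inf_{j\ge k}\sqrt jZ_j\ge ck^{1/2-\beta}$, and Theorem \ref{Optimal} gives $\liminf k^\beta\rho_k\ge c$. This proves the claim.

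Now apply the claim to a slightly smaller covering and to a slightly larger one, and use the two inequalities of Lemma \ref{lemGevrey}. \qed

\section{Proofs of the lemmas on the FBI transform}\label{SecFBI}

\begin{proof}[Proof of Lemma \ref{lemFBI}]
The inversion formula is classical; see \cite{Sj82}. To check it, put $x=p-t$ and replace the kernel in \eqref{FBI} by $e^{i\langle x,\xi\rangle-\kappa|\xi||x|^2}(1+i\kappa\langle x,\xi\rangle/|\xi|)$, with $0\le\kappa\le1$. Each integration by parts in $t$ gains $|\xi|^{-1/2}$, so the transform decays rapidly in $\xi$. In particular $w(\La)/\log\La\to\infty$. The $\kappa$-derivative of the kernel is the $\xi$-divergence of $i|\xi|xe^{i\langle x,\xi\rangle-\kappa|\xi||x|^2}$. So the integral over $\xi$ does not depend on $\kappa$, and for $\kappa=0$ it equals $\chi_i\phi$.

The formula $\sqrt k\rho_k=\inf_{s>0}(2w(s\sqrt k)/s+s/2)$ shows that $k\rho_k^2$ is nondecreasing. Separating $s\le k^{-1/4}$ from $s\ge k^{-1/4}$ gives $k\rho_k^2\ge4\min\{k^{1/2},w(k^{1/4})\}$, so $k\rho_k^2/\log k\to\infty$. The sequence $\rho_k$ is nonincreasing. If it does not tend to $0$, then $w(\La)\ge c\La$. By (b), the inversion integral then converges in a complex neighborhood of each point of $U_i$, so $\phi$ is analytic there.

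To prove (b), take $\eta>0$ so small that $B(q,2\eta)\subset U_i$ and $|\xi|_p\ge(1-\eps)|\xi|_q$ on this ball. Write the point $(x,\bar y)$ as $p+itv$, with $|v|=1$ and $t\ge0$. Then $t|v|_q=|x-y|_q/2$. The function
\[
u(\tau)=e^{-i\tau\langle v,\xi\rangle}\FF\phi(p+\tau v,\xi),\qquad|\tau|\le\eta,
\]
is bounded by $Ce^{|\xi|\eta^2}$, and by $Ce^{-w((1-\eps)\La)}$ for real $\tau$. In the upper half disc, the harmonic measure of the semicircle at $it$ is at most $2t/\eta$. By the two constants theorem,
\[
|\FF\phi(p+itv,\xi)|\le C\exp\big(t|v|_q\La+2t\eta|\xi|-(1-2t/\eta)w((1-\eps)\La)\big).
\]
Choosing first $\eta$ and then $t_0$ small gives (b) for $\alpha=0$. Cauchy's estimates on polydiscs of radius $c/(1+\La)$ give the general case.

For (c), use (b) with a much smaller $\eps'$ in place of $\eps$. Since $\La d_*(\La)/2\le w((1-\eps')\La)/(1-\eps')$, the exponent is at most $-\frac\eps2w((1-\eps')\La)$.
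\end{proof}

\begin{proof}[Proof of Lemma \ref{lemModel}]
Let $\psi_\Sigma=\int_\Sigma\FF\phi(x,\bar y;\xi)d\xi$. It is real on the diagonal because $\Sigma=-\Sigma$. By \eqref{rho}, $w(2k\rho t)\ge\la t(1-t)$ for $t>0$. So Lemma \ref{lemFBI}(b) shows that, at real points near $q$, each derivative of $\phi-\psi_\Sigma$ is at most
\[
C\int_{|\xi|_q\ge2s'k\rho}|\xi|^me^{-(1-\eps)w((1-\eps)|\xi|_q)}d\xi\le C'e^{-(1-2\eps)\la\sigma((1-\eps)s')}.
\]
As $\eps$ is arbitrary, these derivatives are $\preceq e^{-\la\sigma(s')}$ within distance $o(1)$ of $q$.

For $\xi\in\Sigma$, \eqref{dstar} gives $d_*(|\xi|_q)\ge(1-s)\rho$. By Lemma \ref{lemFBI}(c), for every $r<1-s$, each derivative of $\psi_\Sigma$ is uniformly bounded for $x,y$ near $q$ with $d(x,y)\le r\rho$. Both properties are preserved by holomorphic changes of coordinates and frame.

After rescaling, the first property gives the accuracy of $F$, and shows that its $2$-jet at $0$ is exponentially small. The second shows that its derivatives of order $m\ge3$ are $O(\rho^{m-2})$ on the convex set $\TT_r(B_{4R})$. By Taylor's formula, $F$ and each of its derivatives are $O(\rho R^3)=o(1)$ there.
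\end{proof}

The remaining two lemmas rest on the following estimate. Let $p\in U_i'$, let $\La=|\xi|_p$, and choose $v$ with $|v|_p=1$ and $\langle v,\xi\rangle=\La$. Fix a small $t_1>0$ and put $H_m=\sup_{B(p,t_1)}|\partial_v^m\phi|$. Then for all $N\ge1$ and all sufficiently small $\tau>0$,
\begin{equation}\label{Taylor}
|\FF\phi(p,\xi)|\le Ce^{-\La\tau/2}\Big(1+\sum_{m<N}\frac{H_m\tau^m}{m!}\Big)+CH_N\int_0^\tau\frac{s^{N-1}}{(N-1)!}e^{-(1-C\tau)\La s}ds,
\end{equation}
with $C$ independent of $N,\tau,p,\xi$. To see this, let $\chi_1\in C_0^\infty(B(p,t_1))$ equal $1$ on $B(p,t_1/2)$, and set
\[
I(s)=\int\chi_1(t)\,e^{i\langle p-t+isv,\xi\rangle}\,\Omega(t-isv)\sum_{m<N}\frac{(-is)^m}{m!}\partial_v^m\phi(t)\,dt .
\]
By \eqref{window}, $I(0)=\FF\phi(p,\xi)+O(e^{-c\La})$, and $I(\tau)$ is bounded by the first term of \eqref{Taylor}. After an integration by parts, the sum in $I'(s)$ telescopes. What remains is the term containing $\partial_v^N\phi$, which gives the integral in \eqref{Taylor}, and terms containing $\partial_v\chi_1$, which carry a factor $e^{-c\La}$. This proves \eqref{Taylor}.

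\begin{proof}[Proof of Lemma \ref{lemGevrey}]
For $0<B<\infty$ let $w_B(\La)=a(\La/B)^{1/a}$. By calculus,
\begin{equation}\label{calculus}
\min_{\La>0}\Big(\frac{2w_B(\La)}\La+\frac\La{2k}\Big)=\gamma_aB^{-\frac1{2a-1}}k^{-\beta},
\end{equation}
and the minimum is attained at $\La_k=(4(a-1)k)^{a/(2a-1)}B^{-1/(2a-1)}$.

Let $B>A$. If $t_1$ is small, then $H_m\le CB^mm!^a$ for all $m$. For large $\La$, apply \eqref{Taylor} with $N=[(\La/B)^{1/a}]$ and $\tau=\kappa N/\La\to0$, where $\kappa$ is a large constant. The first term is at most $CN\kappa^Ne^{-\kappa N/2}\le Ce^{-aN}$. The second is at most
\[
CB^NN!^a((1-C\tau)\La)^{-N}\le e^{-(a+o(1))N}.
\]
So the function $w$ of the sets $U_i'$ is at least $(1-o(1))w_B$. Bounded values of $\La$ contribute at least a positive constant to the infimum in \eqref{rho}. Hence \eqref{calculus} gives the first inequality.

For the second, suppose that $\liminf k^\beta\rho_k>\gamma_aB^{-1/(2a-1)}$. Then \eqref{calculus} gives $w(\La_k)\ge w_B(\La_k)$ for large $k$. Since $w$ is monotone and $\La_{k+1}/\La_k\to1$, we get $w\ge(1-o(1))w_B$. Let $q\in U_i'$, $|v|_q=1$ and $\La=|\xi|_q$. Apply Cauchy's estimate to $\tau\mapsto\FF\phi(q+\tau v,\xi)$ on the disc of radius $\min\{t_2,N/\La\}$, where $t_2=t_2(\eps)$ is small. By Lemma \ref{lemFBI}(b),
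\[
|\partial_v^N\FF\phi(q,\xi)|\le CN!\,\big(t_2^{-N}+(\La/N)^N\big)\,e^{(1+3\eps)N-(1-3\eps)w_B(\La)}.
\]
Integrating in $\xi$ and using Stirling's formula gives $|\partial_v^N\phi(q)|\le C_\eps^{N+1}N!+C_\eps((1+C\eps)B)^NN!^a$. Since $a>1$ and $\eps$ is arbitrary, $A'\le B$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemDC}]
The function $r\mapsto\inf_{N\ge1}\mathsf M(N)r^N$ is positive, continuous and increasing, and it is $O(r^m)$ at $0$ for every $m$. So $r_k$ is well defined, $r_k\to0$, and $kr_k^2/\log(1/r_k)\to\infty$. Separating $r_k\le k^{-1/4}$ from $r_k\ge k^{-1/4}$ gives $kr_k^2/\log k\to\infty$.

For $r=r_k$ the infimum is attained at a point $N_k\to\infty$. By convexity, for large $k$ we have $\mathsf M(m)r_k^m\le1$ for $1\le m\le N_k$, and $\mathsf M([N_k])r_k^{[N_k]}\le e^{-kr_k^2/2}$. Apply \eqref{Taylor} with $N=[N_k]+2$ and $\tau=r_k/C_1$, where $C_1$ is large. Then $H_m\tau^m/m!\le2^{-m}\mathsf M(m-2)r_k^{m-2}$ for $3\le m\le N$, and therefore
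\[
|\FF\phi(p,\xi)|\le C\big(e^{-cr_k\La}+e^{-kr_k^2/2}\big),\qquad p\in U_i'.
\]
Since $w\ge1$, the function $w$ of the sets $U_i'$ satisfies $w(\La)\ge c'\min\{r_k\La,kr_k^2\}$. Inserting this in \eqref{rho} gives $\rho_k'\ge2\min\{c',\sqrt{c'}\}\,r_k$.
\end{proof}

\end{document}
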